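\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{Th}{Theorem}
\newtheorem{corollary}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\L}{\mathcal{L}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\foc}{\mathfrak{foc}}
\newcommand{\ov}{\overline}
\newcommand{\wh}{\widehat}
\renewcommand{\phi}{\varphi}

\title[Normal subsystems of $p$-local compact groups]{Normal subsystems and irreducible components of $p$-local compact groups}
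\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saturated fusion systems over discrete $p$-toral groups model the $p$-local structure of compact Lie groups and $p$-compact groups. Basic constructions with normal subgroups, such as intersections, products and the passage to the identity component, have been missing from their theory. In this paper we show that the normal subsystems of such a fusion system $\F$ correspond bijectively to the partial normal subgroups of its centric linking locality. This gives intersections and products of normal subsystems. It is then proved, for every prime and every rank, that $\F$ has a unique irreducible normal subsystem of maximal rank, and that this subsystem is a central product of a discrete torus and simple fusion systems with finite centres.
\end{abstract}

\maketitle

\section{Introduction}

Saturated fusion systems over discrete $p$-toral groups were introduced by Broto, Levi and Oliver \cite{BLO07} as a common model for the $p$-local structure of finite groups, compact Lie groups and $p$-compact groups. A group $S$ is \emph{discrete $p$-toral} if it has a normal subgroup $S_0\cong(\mathbb{Z}/p^\infty)^r$ of finite $p$-power index. We call $S_0$ the maximal torus and $r$ the rank. By a theorem of Levi and Libman \cite{LL} (see also \cite{Mol}), a saturated fusion system $\F$ over $S$ has an essentially unique centric linking system, and these data form a \emph{$p$-local compact group}. An introduction to the subject can be found in \cite[Section~1]{BLO14}.

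\smallskip

If $S$ is finite, there is a rich theory of normal subsystems, due mainly to Aschbacher \cite{Asc08,Asc11}. Chermak and Henke \cite{CH} showed that normal subsystems correspond to partial normal subgroups of localities, and this makes it possible to form products \cite{CH,Hen21}. Much less is known if $S$ is infinite. Subsystems of $p$-power index and of index prime to $p$ are constructed in \cite[Appendix~B]{Gon16} and \cite[Appendix~A]{GLR}, and partial normal subgroups are studied in \cite{CG}. To our knowledge, however, neither the correspondence nor intersections and products of normal subsystems have been available.

This gap obstructs the first step of any structure theory, the passage to the identity component. Gonz\'alez \cite{Gon13} proposed to call $\F$ \emph{irreducible} if it has no proper normal subsystem of maximal rank, and to let an irreducible normal subsystem of maximal rank play the role of the identity component. He settled the case of rank one, leaving open whether such a subsystem exists and is unique in general. We prove that it does and is, and we describe its structure.

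\smallskip

Some definitions are needed to state the results. A subsystem $\E$ of $\F$ over $T$ is \emph{weakly normal} if $\E$ is saturated, $T$ is strongly closed, and $\gamma\phi\gamma^{-1}$ is in $\E$ whenever $P\leq Q\leq T$, $\phi\in\Hom_\E(P,Q)$ and $\gamma\in\Hom_\F(Q,T)$. It is \emph{normal}, written $\E\unlhd\F$, if it satisfies also the \emph{extension condition}: every $\alpha\in\Aut_\E(T)$ extends to $\tilde\alpha\in\Aut_\F(TC_S(T))$ with $[C_S(T),\tilde\alpha]\leq Z(T)$. This is \cite[Definition~2.1]{GLR}.

Let $\Delta$ be the set of $\F$-centric subgroups, and let $\L$ be the groupoid of isomorphisms of the centric linking system. An element $f\colon R\to R'$ of $\L$ induces an isomorphism $c_f\colon R\to R'$ in $\F$, and it has a restriction $f|_P\colon P\to c_f(P)$ for every $P\in\Delta$ with $P\leq R$. We write $G_P$ for the automorphism group of $P$ in $\L$. It contains $N_S(P)$. Identifying isomorphisms with their restrictions leads to a locality in the sense of \cite{Che13,CG}. We do not make this identification, but keep the terminology. Thus a subset $\N\subseteq\L$ is a \emph{partial normal subgroup}, written $\N\unlhd\L$, if the following hold:
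\begin{itemize}
\item[(P1)] $\N$ contains the identities and is closed under composition and inversion.
\item[(P2)] If $f|_P$ is a restriction of $f$, then $f\in\N$ if and only if $f|_P\in\N$.
\item[(P3)] If $n\colon P\to Q$ is in $\N$ and the source of $f\in\L$ contains $P$ and $Q$, then $f|_Q\circ n\circ(f|_P)^{-1}\in\N$.
\end{itemize}
We set $\N_P:=\N\cap G_P$ and $S\cap\N:=S\cap\N_S$.

\smallskip

Our strategy is taken from Henke \cite{Hen21}. For a finite locality with $\N\unlhd\L$ and $T=S\cap\N$, she factors elements through $N_\L(T)$ without shrinking their domains. She then uses the projection $N_\L(T)\to\L/\N$ to turn a partial normal subgroup $\mathcal{K}$ of $N_\L(T)$ into a partial normal subgroup $\N\mathcal{K}$ of $\L$, and translates the result to fusion systems. Here we \emph{define} the quotient on the overgroups of $T$, where it can be read off from a normal subsystem, and obtain $\N$ as a kernel. The pull-back corresponding to $\mathcal{K}=C_\L(T)$ is the key to the structure of irreducible systems. The first theorem provides the tools.

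\begin{Th}\label{T:Loc}
Let $\N\unlhd\L$ and $T:=S\cap\N$.
\begin{itemize}
\item[(a)] Every $f\in\L$ with source $P$ can be written as $f=n\circ g|_P$, where $n\in\N$ and $g\in\L$ has source $PT$. The coset $\rho(f):=g\N_{PT}$ depends only on $f$, and $\rho$ is a functor with kernel $\N$ which commutes with restrictions.
\item[(b)] If $\N'\unlhd\L$, then the set $\N\N'$ of composites $n\circ n'$ with $n\in\N$ and $n'\in\N'$ is a partial normal subgroup, and $S\cap\N\N'=T(S\cap\N')$.
\end{itemize}
\end{Th}

We claim no novelty for this statement. It is a form of Chermak's Frattini and Splitting Lemmas \cite{Che22} and of Henke's product theorem \cite{Hen15}; for infinite localities see \cite{CG}. What we need is the more precise Proposition~\ref{P:Glue}, which produces $\rho$ before $\N$ is known to exist. It leads to the following theorem.

\begin{Th}\label{T:Dict}
There is a bijection $\Psi$ from the set of partial normal subgroups of $\L$ to the set of normal subsystems of $\F$ such that $\Psi(\N)$ is a subsystem over $S\cap\N$. Moreover:
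\begin{itemize}
\item[(a)] $\N\subseteq\N'$ if and only if $\Psi(\N)\unlhd\Psi(\N')$.
\item[(b)] Every weakly normal subsystem of $\F$ over $T$ contains a normal subsystem of $\F$ over $T$.
\end{itemize}
\end{Th}

\begin{corollary}\label{C:Lattice}
Let $\E_1,\E_2$ be normal subsystems of $\F$ over $T_1,T_2$.
\begin{itemize}
\item[(a)] There is a largest normal subsystem $\E_1\wedge\E_2$ of $\F$ which is normal in $\E_1$ and in $\E_2$. It is a subsystem over $T_1\cap T_2$.
\item[(b)] There is a smallest normal subsystem $\E_1\E_2$ of $\F$ in which $\E_1$ and $\E_2$ are normal. It is a subsystem over $T_1T_2$.
\end{itemize}
\end{corollary}

For finite $S$, the bijection and the products are due to Chermak and Henke \cite{CH}, the intersections to Aschbacher \cite{Asc11}, and Theorem~\ref{T:Dict}(b) to Craven \cite{Cra}. Our proofs do not depend on the finite case.

\smallskip

Write $Z(\F)$ for the group of elements of $S$ which are $\F$-conjugate only to themselves. If $\E_i$ is a subsystem over $T_i$, we say that $\F$ is the \emph{central product} $\E_1*\cdots*\E_k$ if the following hold: the $T_i$ commute pairwise and generate $S$; every $\phi\in\Hom_{\E_i}(V,T_i)$ extends to an $\F$-morphism on $V\prod_{j\neq i}T_j$ which is the identity on $\prod_{j\neq i}T_j$; and these extensions generate $\F$. Our main result is the following.

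\begin{Th}\label{T:Main}
Let $\F$ be a saturated fusion system over a discrete $p$-toral group.
\begin{itemize}
\item[(a)] $\F$ has a unique irreducible normal subsystem $\F^\circ$ of maximal rank. It is contained in every weakly normal subsystem of maximal rank.
\item[(b)] $\F^\circ=\F_Z(Z)*\E_1*\cdots*\E_k$ for a discrete torus $Z$ and irreducible normal subsystems $\E_1,\dots,\E_k$ of $\F^\circ$ of positive rank, where $k\geq0$. Each $Z(\E_i)$ is finite, and every proper normal subsystem of $\E_i$ is a subsystem over a subgroup of $Z(\E_i)$.
\end{itemize}
\end{Th}

In particular, the $\E_i$ are simple in the sense of \cite[Definition~2.3]{GLR}. Part (b) is the analogue of the decomposition of a compact connected Lie group, and of the splitting theorem of Dwyer and Wilkerson for $p$-compact groups \cite{DW}.

\section{The proof of Theorem~\ref{T:Loc} and further results on localities}

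\subsection{Basic background}

We follow the terminology of \cite{BLO07,BLO14} and write maps on the left. The order $|P|$ of a discrete $p$-toral group is the pair consisting of its rank and $|P/P_0|$, ordered lexicographically. Such groups are countable, artinian and locally finite, and $P<Q$ implies $|P|<|Q|$ and $P<N_Q(P)$; see \cite[Section~1]{BLO07}. The groups $G_P$ and $\Aut_\F(P)$ are finite extensions of discrete $p$-toral groups, so Sylow's theorems and the Frattini argument hold in them. By local finiteness, a $p'$-element of such a group which centralizes both factors of a series $1\unlhd D\unlhd Q$ of $p$-subgroups centralizes $Q$.

We use the following results on fusion systems.
\begin{itemize}
\item[(F1)] If $Q$ is $\F$-conjugate to a fully normalized subgroup $P$, then some $\F$-morphism $N_S(Q)\to N_S(P)$ maps $Q$ onto $P$ \cite[Lemma~1.7]{BLO14}.
\item[(F2)] There is an idempotent, inclusion-preserving operator $P\mapsto P^\bullet\geq P$ on the subgroups of $S$, whose values fall into finitely many $S$-classes, such that each $\phi\in\Hom_\F(P,Q)$ extends to a unique $\phi^\bullet\in\Hom_\F(P^\bullet,Q^\bullet)$ \cite[Lemma~3.2, Proposition~3.3]{BLO07}.
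\item[(F3)] There are finitely many classes of centric radical subgroups. Every $\F$-isomorphism is a composite of restrictions of automorphisms of fully normalized centric radical subgroups \cite[Corollary~3.5, Theorem~3.6]{BLO07}.
\item[(F4)] $\Aut_\F(S_0)$ is finite, and every $\F$-morphism between subgroups of $S_0$ is the restriction of one of its elements \cite[Lemma~2.4]{BLO07}.
\item[(F5)] If $T$ is strongly closed, then $C_\F(T)$ is saturated \cite[Theorem~2.3]{BLO14}.
\item[(F6)] A fusion system $\E$ over a discrete $p$-toral group is saturated if it is generated by morphisms between centric subgroups, every centric subgroup is conjugate to a fully automized and receptive one, and the continuity axiom holds for increasing sequences of centric subgroups. This is a special case of \cite[Theorem~4.2]{BLO14}.
\end{itemize}
The following properties of $\L$ are standard; see \cite[Section~4]{BLO07} and \cite[Appendix~A]{BLO14}.
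\begin{itemize}
\item[(L1)] Restriction is compatible with composition, and an isomorphism with a given source is determined by any of its restrictions. Each $\F$-isomorphism with source $P\in\Delta$ equals $c_f$ for some $f\in\L$, which is unique up to composition with an element of $Z(P)$.
\item[(L2)] $C_{G_P}(P)=Z(P)$ and $G_P/P\cong\Out_\F(P)$. If $P$ is fully normalized, then $N_S(P)$ is a Sylow $p$-subgroup of $G_P$.
\item[(L3)] Let $f\colon P\to Q$ be in $\L$ and $P\unlhd R\leq S$. Then $f$ extends to $R$ if and only if $fRf^{-1}\leq N_S(Q)$ in $G_Q$. The extension then induces the map $x\mapsto fxf^{-1}$ on $R$.
\end{itemize}
By (L1), the statements (F1)--(F3) lift to $\L$. In particular, every $f\colon P\to Q$ extends uniquely to $f^\bullet\colon P^\bullet\to Q^\bullet$. We often denote an automorphism and its extensions by the same letter.

\subsection{Normal families}

For $U\leq S$ set $\wh U:=UC_S(U)$. For a strongly closed subgroup $T$ set
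\begin{align*}
\H_T&:=\{U\leq T\colon C_T(V)\leq V\text{ for every $\F$-conjugate $V$ of }U\},\\
\Delta_T&:=\{P\in\Delta\colon P\cap T\in\H_T\}.
\end{align*}
The set $\Delta_T$ is closed under $\F$-conjugacy and overgroups, and it contains every object containing $T$. If $U\in\H_T$ is fully normalized, then $\wh U$ is centric, $\wh U\cap T=U$ and $N_S(\wh U)=N_S(U)$. So $\wh U$ is a fully normalized member of $\Delta_T$. For $P\in\Delta$ put
\[Y_P:=\{g\in G_P\colon [P\cap T,g]=1\text{ and }[P,g]\leq P\cap T\}.\]
By (L2) and coprime action, $Y_P$ is a normal $p$-subgroup of $G_P$.

\begin{lemma}\label{L:Radical}
$\Delta_T$ contains every centric radical subgroup.
\end{lemma}

\begin{proof}
Let $P$ be centric radical. As $P$ normalizes $U:=P\cap T$, we may assume by (F1) that $U$ is fully normalized. We have $C_T(U)\cap N_S(P)\leq Y_P\leq P$. So $P$ is self-normalizing in $PC_T(U)$, whence $C_T(U)\leq U$. By (F1), $U\in\H_T$.
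\end{proof}

\begin{definition}
Let $T$ be strongly closed, and let $\Omega\subseteq\Delta$ be closed under $\F$-conjugacy and overgroups. A \emph{normal family for $T$ on $\Omega$} consists of subgroups $M_P\leq G_P$, for $P\in\Omega$, such that:
\begin{itemize}
\item[(N1)] $M_P\cap N_S(P)=N_T(P)$, and $fM_Pf^{-1}=M_Q$ for every $f\colon P\to Q$ in $\L$.
\item[(N2)] If $P\leq R$ are in $\Omega$ and $g\in G_R$ normalizes $P$, then $g\in M_R$ if and only if $g|_P\in M_P$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:pElements}
Suppose the groups $M_P$ satisfy \textup{(N1)}.
\begin{itemize}
\item[(a)] If $V\in\H_T$ and $V\leq R\in\Omega$, then every $p$-element of $M_R$ centralizing $V$ lies in $Z(V)$.
\item[(b)] \textup{(N2)} holds if it holds for $p'$-elements $g$ in the two cases $R=P^\bullet$ and $P\unlhd R$.
\end{itemize}
\end{lemma}

\begin{proof}
If $g\in G_R$ is a $p$-element, choose $f\colon R\to R'$ with $s:=fgf^{-1}\in N_S(R')$. Then $g\in M_R$ if and only if $s\in T$. This gives (a), as $c_f(V)\in\H_T$. It also gives (N2) for $p$-elements, since $f|_P$ conjugates $g|_P$ to $s$. So in (b), (N2) holds for all $g$ in the two special cases. In general, set $P_1:=P$ and $P_{i+1}:=N_{R^\bullet}(P_i^\bullet)$. By (F2), the chain $P_1\leq P_1^\bullet\unlhd P_2\leq P_2^\bullet\unlhd\cdots$ reaches $R^\bullet$ after finitely many steps. Its terms are normalized by $g^\bullet$, so (b) follows.
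\end{proof}

\begin{lemma}\label{L:Basic}
Let $\N\unlhd\L$ and $T:=S\cap\N$.
\begin{itemize}
\item[(a)] $T$ is strongly closed, and the groups $\N_P$ form a normal family for $T$ on $\Delta$. If $n\in\N$ has source $P$, then $c_n(x)\in xT$ for all $x\in P$.
\item[(b)] If $V\in\H_T$ and $V\leq R\in\Delta$, then $C_{\N_R}(V)=Z(V)$.
\item[(c)] In \textup{(b)}, suppose that $RC_S(V)$ is a group and $n\in\N_R$ normalizes $V$. Then $n$ extends to an automorphism of $RC_S(V)$, and $[C_S(V),n]\leq Z(V)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} The first sentence follows from (P1)--(P3) and (F3). Conjugating $n$ by $x\in G_S$ and composing with $n^{-1}$ shows that a restriction of $xc_n(x)^{-1}$ lies in $\N$. So this element lies in $T$.

\smallskip

\textbf{(b)} By Lemma~\ref{L:pElements}(a), it suffices to show that a $p'$-element $n\in C_{\N_R}(V)$ is trivial. Set $W:=R\cap T$ and $D:=C_W(n)\geq V$. Then $[N_W(D),n]\leq C_W(D)\leq D$, so $N_W(D)=D$ by coprime action. Thus $D=W$. As $[R,n]\leq W$, it follows that $n$ centralizes $R$, and $n=1$.

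\smallskip

\textbf{(c)} Choose $R\leq Q\leq RC_S(V)$ such that $n$ extends to an element of $G_Q$, with $|Q^\bullet|$ maximal. Since $n$ normalizes $Q^\bullet\cap RC_S(V)=RC_{Q^\bullet}(V)$, we may assume that $Q$ equals this group. For $D:=C_S(V)\cap N_S(Q)$ we have $[D,n]\leq Z(V)$ by (b). Hence $n$ extends to $QD=N_{RC_S(V)}(Q)$. By maximality $QD=Q$, so $Q=RC_S(V)$ and $D=C_S(V)$.
\end{proof}

\begin{lemma}\label{L:Frattini}
Let $\N\unlhd\L$ and $T:=S\cap\N$.
\begin{itemize}
\item[(a)] Every element of $\L$ is a composite of restrictions of elements of the groups $\N_P$ with $P\in\Delta_T$, and of the groups $G_R$ with $R\geq T$ fully normalized.
\item[(b)] Let $\N^*\subseteq\N$ contain $\N_P$ for all $P\in\Delta_T$. Suppose $\N^*$ is closed under composition, restriction, and conjugation as in \textup{(P3)} by isomorphisms whose source contains $T$. Then every $f\in\L$ with source $P$ has the form $n\circ g|_P$, where $n\in\N^*$ and $g$ has source $PT$. Moreover $\N^*=\N$.
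\item[(c)] If $\N'\unlhd\L$ contains $\N_{\wh T}$, then $\N\subseteq\N'$.
\end{itemize}
\end{lemma}

\begin{proof}
\textbf{(a)} By (F3) it suffices to treat the elements of $G_P$ for $P$ fully normalized, centric and radical. We use downward induction on $|P|$ and may assume $T\not\leq P$. Then $Q:=PN_T(P)>P$ is a Sylow $p$-subgroup of $P\N_P$, so $G_P=\N_PN_{G_P}(Q)$. Here $P\in\Delta_T$ by Lemma~\ref{L:Radical}. The elements of $N_{G_P}(Q)$ extend to $Q$, so (F3) and induction apply to them.

\smallskip

\textbf{(b)} If $n\colon P\to Q$ is in $\N^*$, then $PT=QT$. So for $g$ with source $PT$ we have $g|_Q\circ n=n'\circ g|_P$ with $n'\in\N^*$. Hence the set of elements having a factorization as stated is closed under composition and restriction. It equals $\L$ by (a). If $f\in\N$, then $g\in\N$, so $g\in\N_{PT}$ by Lemma~\ref{L:Basic}(a). Thus $f\in\N^*$.

\smallskip

\textbf{(c)} As $S\cap(\N\cap\N')=T$, part (b) applied to $\N\cap\N'$ reduces us to showing $\N_R\leq\N'$ for $R\geq T$. By Lemma~\ref{L:Basic}(c), every element of $\N_R$ has an extension which restricts to an element of $\N_{\wh T}$.
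\end{proof}

\subsection{Quotients}

Let $(M_R)$ be a normal family for $T$ on a set containing all objects $R\geq T$. For $f\in\L$ with source $R\geq T$ put $[f]:=fM_R$. By (N1), these cosets form a groupoid $\ov\L$. As $[R,M_R]\leq T$, the group $M_R$ normalizes every subgroup between $T$ and $R$. So $[f]|_P:=[f|_P]$ is well defined for objects $T\leq P\leq R$.

\begin{lemma}\label{L:Injective}
If $f,f'$ have source $R$ and $[f]|_P=[f']|_P$, then $[f]=[f']$.
\end{lemma}

\begin{proof}
The subgroup $D:=\{x\in R\colon c_f(x)T=c_{f'}(x)T\}$ contains $P$, and $Q:=c_f(D)=c_{f'}(D)$. By (N2), $m:=f'|_D\circ(f|_D)^{-1}\in M_Q$. For $x\in N_R(D)$ we have $mc_f(x)m^{-1}=c_{f'}(x)$ in $G_Q$. Hence $c_{f'}(x)c_f(x)^{-1}\in M_Q\cap N_S(Q)\leq T$, and $x\in D$. Therefore $D=R$ and $[f]=[f']$.
\end{proof}

By a \emph{projection} we mean a functor $\rho\colon\L\to\ov\L$ with $\rho(P)=PT$ such that:
\begin{itemize}
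\item[(R1)] $\rho(f)=[f]$ if the source of $f$ contains $T$.
\item[(R2)] $\rho(f|_P)=\rho(f)|_{PT}$ for every restriction $f|_P$ of $f$.
\end{itemize}
Its kernel consists of the elements mapped to identities. By (R2) and Lemma~\ref{L:Injective}, the kernel is a partial normal subgroup, and by (R1) it meets $S$ in $T$. Let $f$ have source $P$ and $\rho(f)=[g]$. Applying $\rho$ to the equation $fxf^{-1}=c_f(x)$ gives
\begin{equation}\label{E:ModT}
c_g(x)\in c_f(x)T\quad\text{for all }x\in P.
\end{equation}

The next proof proceeds one conjugacy class at a time, in the manner of \cite{BCGLO,Che13}.

\begin{prop}\label{P:Glue}
Let $(M_P)$ be a normal family for $T$ on $\Delta_T$. Then there is a projection $\rho$ whose kernel $\N$ satisfies $\N_P=M_P$ for all $P\in\Delta_T$.
\end{prop}

\begin{proof}
List the $\F$-classes $\C_1,\C_2,\dots$ of objects $P=P^\bullet$ by non-increasing order, and set $\Delta_i:=\{P\in\Delta\colon P^\bullet\in\C_1\cup\dots\cup\C_i\}$. We construct $\rho$ on $\Delta_i$ by induction on $i$, subject to (R1), (R2) and
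\begin{itemize}
\item[(R3)] $\ker(\rho)\cap G_P=M_P$ if $P\in\Delta_T$.
\end{itemize}
Note that \eqref{E:ModT} holds at each stage. It suffices to extend $\rho$ from $\Delta_{i-1}$ to $\C_i$. Indeed, for the other $P\in\Delta_i$ we can then put $\rho(f):=\rho(f^\bullet)|_{PT}$. This has the correct target by \eqref{E:ModT}, it satisfies (R1) and (R2), and it satisfies (R3) by (N2) and Lemma~\ref{L:Injective}.

Fix $P\in\C_i$ fully normalized and set $\Sigma:=N_S(P)$. If $T\leq P$, define $\rho$ by (R1). So assume $T\not\leq P$. Proper overgroups of members of $\C_i$ lie in $\Delta_{i-1}$. If $f\colon P'\to P''$ is an isomorphism in $\C_i$ with a proper extension $\tilde f$, set $\rho_0(f):=\rho(\tilde f)|_{P'T}$. This does not depend on $\tilde f$, because by (L3) there is a largest subgroup of $N_S(P')$ to which $f$ extends. We claim:
\begin{equation}\label{E:Local}
\text{some homomorphism $\rho_P\colon G_P\to G_{PT}/M_{PT}$ extends $\rho_0|_{G_P}$.}
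\end{equation}
If $P\notin\Delta_T$, then $O_p(G_P)>P$ by Lemma~\ref{L:Radical}. Every element of $G_P$ extends to this group, and we take $\rho_P=\rho_0$.

Let $P\in\Delta_T$ and $Q:=PN_T(P)>P$. As before, $G_P=M_PN_{G_P}(Q)$. By (N2) and (R3), the kernel of $\rho_0$ on $N_{G_P}(Q)$ is $N_{M_P}(Q)$. So there is a unique homomorphism $\rho_P$ with kernel $M_P$ which agrees with $\rho_0$ on $N_{G_P}(Q)$. We show by downward induction on $|R:P|$ that $\rho_P(g)=\rho_0(g)$ whenever $P<R\leq\Sigma$ and $gRg^{-1}\leq\Sigma$.

By Alperin's fusion theorem in the finite group $G_P/P$, we may assume that $g$ normalizes $R$ and that $N_\Sigma(R)$ is a Sylow $p$-subgroup of $N_{G_P}(R)$. Both maps are trivial on $N_{M_P}(R)$, again by (N2) and (R3). By the Frattini argument, we may thus assume that $g$ normalizes
\[R_1:=\Sigma\cap RN_{M_P}(R)=R\,(N_T(P)\cap N_S(R)).\]
If $R_1>R$, induction applies. If $R_1=R$, then $N_T(P)\leq R$, so $g$ normalizes $R\cap PM_P=Q$, and the claim holds by definition. This proves \eqref{E:Local}.

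For each $P'\in\C_i$ choose $h_{P'}\colon P'\to P$ extending to $N_S(P')$, with $h_P=1$. For $f\colon P'\to P''$ define
\[\rho(f):=\rho_0(h_{P''})^{-1}\,\rho_P(h_{P''}fh_{P'}^{-1})\,\rho_0(h_{P'}).\]
This is functorial and satisfies (R3). If $f$ has a proper extension, then it has one to a subgroup of $N_S(P')$, so $\rho(f)=\rho_0(f)$ by \eqref{E:Local}. This gives (R2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Loc}]
\textbf{(a)} Apply Proposition~\ref{P:Glue} to the family $(\N_P)$. The kernel of the resulting projection is $\N$ by Lemma~\ref{L:Frattini}(c). The factorization exists by Lemma~\ref{L:Frattini}(b), and $\rho(n\circ g|_P)=[g]$.

\smallskip

\textbf{(b)} We change notation. Let $\N^1,\N^2\unlhd\L$ have projections $\rho_1,\rho_2$, and set $T_i:=S\cap\N^i$ and $T:=T_1T_2$. For objects $R\geq T_i$, the group $\N^i_R/T_i$ is a finite $p'$-group. We show first:
\begin{equation}\label{E:Refined}
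\text{if $R\geq T_1$ and $n\in\N^1_R$, then $\rho_2(n)$ is represented by an element of $\N^1_{RT_2}$.}
\end{equation}
We use downward induction on $|R^\bullet|$, and may assume $R=R^\bullet$ and $T_2\not\leq R$. For $D:=N_{T_2}(R)$ we have $RD>R$ and $[\N^1_R,D]\leq\N^1_R\cap\N^2_R$. By coprime action on $\N^1_R/T_1$, we can write $n=mn'$ with $m\in\N^1_R\cap\N^2_R$ and $[D,n']\leq T_1$. Then $\rho_2(m)=1$ and $n'$ extends to an element of $\N^1_{RD}$. So \eqref{E:Refined} follows by induction.

Next, the groups $M_R:=\N^1_R\N^2_R$ form a normal family for $T$ on the objects $R\geq T$. Indeed, $M_R/T$ is a $p'$-group, which gives (N1). The only nontrivial case of (N2) in Lemma~\ref{L:pElements}(b) is that $P\unlhd R$ and $g|_P\in M_P$. Then $[R,g]\leq T$. By coprime action on $M_P/T$, we get $g|_P=n_1n_2$ with $n_i\in\N^i_P$ and $[R,n_i]\leq T_i$. These elements extend to $R$, so $g\in M_R$.

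For $f\in\L$ with source $P$, let $g$ represent $\rho_1(f)$, let $h$ represent $\rho_2(g)$, and set $\sigma(f):=hM_{PT}$. By \eqref{E:Refined}, $\sigma$ is well defined, and it is a projection. Its kernel $\M\unlhd\L$ contains $\N^1$ and meets $S$ in $T$. By \eqref{E:Refined} with the indices interchanged, $\M$ contains $\N^2_R$ for all $R\geq T_2$. So $\N^2\subseteq\M$ by Lemma~\ref{L:Frattini}(c).

Conversely, if $f\in\M$, then by (a) $f=n_1n_2m_1m_2$, where $n_i\in\N^i$ and $m_i$ is a restriction of an element of $\N^i_{PT}$. The source and target of $n_2$ lie in $PT$, so (P3) allows us to move $m_1$ past $n_2$. Hence $\M=\N^1\N^2$.
\end{proof}

\section{The subsystem of a partial normal subgroup}

In this section we fix $\N\unlhd\L$ and set $T:=S\cap\N$ and $\H:=\H_T$. The construction is modelled on the normal maps of Aschbacher \cite{Asc08} and Craven \cite{Cra}. For fully normalized $U\in\H$ put
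\[A(U):=\{c_n|_U\colon n\in\N_{\wh U}\}.\]
Then $\Aut_T(U)$ is a Sylow $p$-subgroup of $A(U)$. Every $\F$-isomorphism between two such subgroups $U$ extends to $\wh U$. So there is a unique way to define $A(V)$ for all $V\in\H$ such that $\chi A(V)\chi^{-1}=A(\chi V)$ for every $\chi\in\Hom_\F(V,T)$. By (F1), $\Aut_T(V)\leq A(V)$.

Let $\E=\Psi(\N)$ be the fusion system over $T$ generated by the groups $A(V)$ with $V\in\H$. It is invariant under $\Aut_\F(T)$.

For $V\leq T$ set $\ov V:=V^\bullet\cap T$. By (F2), the groups $\ov V$ have only finitely many orders, and every $\F$-isomorphism $\phi\colon V\to V'$ extends to a unique $\F$-morphism $\ov\phi$ on $\ov V$, whose image is $\ov{V'}$.

\begin{lemma}\label{L:E}
\begin{itemize}
\item[(a)] Let $V\in\H$ and $V\leq R\in\Delta$, and let $n\in\N_R$ normalize $V$. Suppose that $V\unlhd R$, or that $V$ is fully normalized and $C_S(V)$ normalizes $R$. Then $c_n|_V\in A(V)$.
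\item[(b)] If $n\in\N$ has source $P$, then $c_n|_{P\cap T}$ is in $\E$.
\item[(c)] Every $\F$-morphism between subgroups of $T$ has the form $\phi\circ\alpha$ with $\phi$ in $\E$ and $\alpha$ a restriction of an element of $\Aut_\F(T)$. In particular, $\E$ satisfies the invariance condition for weak normality, and $\H$ is the set of $\E$-centric subgroups.
\item[(d)] If $\phi$ is in $\E$, then so is $\ov\phi$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we may assume by (F1) that $V$ is fully normalized. By Lemma~\ref{L:Basic}(c), $n$ has an extension which restricts to an element of $\N_{\wh V}$. This proves (a). So the set $\N^*$ of elements satisfying (b) fulfils the hypothesis of Lemma~\ref{L:Frattini}(b). That lemma gives (b) and, with (F3), also (c).

If $U\in\H$ is fully normalized and $a=c_n|_U\in A(U)$, then $\ov a$ is a restriction of $c_{n^\bullet}$, so it is in $\E$ by (b). By (c) the same holds for every generator of $\E$, and (d) follows.
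\end{proof}

\begin{prop}\label{P:Saturated}
$\E$ is a normal subsystem of $\F$, and $\Aut_\E(T)=A(T)$.
\end{prop}

\begin{proof}
The equality holds by the definition of $\E$, and the extension condition follows from Lemma~\ref{L:Basic}(c). It remains to prove saturation, for which we use (F6).

Let $V$ be the union of $V_1\leq V_2\leq\cdots$, and let $\phi\colon V\to T$ be a homomorphism with each $\phi|_{V_i}$ in $\E$. Then $\phi$ is in $\F$, and $\ov{V_i}=\ov V$ for large $i$. So $\phi$ is a restriction of $\ov{\phi|_{V_i}}$, which is in $\E$. This is the continuity axiom. We prove the following for $V\in\H$, by downward induction on $|\ov V|$.
\begin{itemize}
\item[(S1)] $V$ is $\E$-conjugate to a subgroup which is fully automized in $\E$.
\item[(S2)] Every $\phi\in\Hom_\E(V,T)$ extends in $\E$ to
\[N_\phi:=\{t\in N_T(V)\colon\phi c_t\phi^{-1}\in\Aut_T(\phi V)\}.\]
\item[(S3)] If $V=\ov V$, then $\Aut_\E(V)=A(V)$.
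\end{itemize}
Properties (S1) and (S2) pass from $\ov V$ to $V$. Indeed, $N_\phi\leq N_{\ov\phi}$ by the uniqueness of extensions. Moreover, a Sylow $p$-subgroup of $\Aut_\E(V)$ extends to a $p$-subgroup of $\Aut_\E(\ov V)$, which some $\E$-isomorphism $\xi$ conjugates into $\Aut_T(\xi\ov V)$. Then $\xi V$ is fully automized.

We may thus assume $V=\ov V$, and also $V<T$, as the case $V=T$ is clear. By Lemma~\ref{L:E}(c), after applying an element of $\Aut_\F(T)$, the $\E$-class $\C$ of $V$ contains a fully $\F$-normalized subgroup $U$. From now on $V$ denotes any member of $\C$. The induction hypothesis applies to all proper overgroups in $T$ of members of $\C$. We show first:
\begin{equation}\label{E:S1}
\text{every $a\in A(U)$ extends in $\E$ to $N_a$.}
\end{equation}
Write $a=c_n|_U$ with $n\in\N_{\wh U}$. For $t\in N_a$, the element $ntn^{-1}\in\N_{\wh U}$ acts on $U$ like an element of $N_T(U)$. So it lies in $N_T(U)$ by Lemma~\ref{L:Basic}(b). Thus $n$ extends to $\wh UN_a$, and Lemma~\ref{L:E}(b) gives \eqref{E:S1}. Next we show:
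\begin{equation}\label{E:S2}
\text{if $V<R\leq N_T(V)$, then every $\psi\in\Hom_\E(R,T)$ extends in $\E$ to $N_{\psi|_V}$.}
\end{equation}
As $N_T(V)/V$ is finite, it suffices to extend $\psi$ to the normalizer of $R$ in $N_{\psi|_V}$. Let $t$ lie in this normalizer, and choose $t'\in N_T(\psi V)$ with $\psi c_t\psi^{-1}=c_{t'}$ on $\psi V$. Since $C_T(\psi V)\leq\psi V$, the element $t'$ normalizes $\psi R$. For the same reason, $\gamma:=c_{t'}^{-1}\psi c_t\psi^{-1}\in\Aut_\E(\psi R)$ centralizes both $\psi V$ and $\psi R/\psi V$. So $\gamma$ is a $p$-element.

By (S1) for $R$, we have $\xi\gamma\xi^{-1}=c_z$ for some $\E$-isomorphism $\xi$ and some $z\in T$. Now $z$ centralizes $\xi\psi V\in\H$ and so lies in this group. Hence $\gamma$ is inner and $t\in N_\psi$. Thus (S2) for $R$ gives \eqref{E:S2}. We deduce:
\begin{equation}\label{E:S3}
\begin{gathered}
\text{if $\psi$ is as in \eqref{E:S2} and $\psi V=U$, then}\\
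\text{$a\circ\psi|_V$ extends in $\E$ to $N_T(V)$ for some $a\in A(U)$.}
\end{gathered}
\end{equation}
Indeed, $\psi\Aut_T(V)\psi^{-1}$ is a $p$-subgroup of $A(U)$, so some $a\in A(U)$ conjugates it into $\Aut_T(U)$. Then $\psi R\leq N_a$. So $a\circ\psi|_V$ extends to $R$ by \eqref{E:S1}, and further to $N_T(V)$ by \eqref{E:S2}.

By the definition of $\E$, every $\E$-isomorphism in $\C$ is a composite of elements of groups $A(V)$ and of restrictions of morphisms $\psi$ as in \eqref{E:S2}. Induction on the length of such a composite and \eqref{E:S3} show that for every $V\in\C$ there is $\chi_V\in\Hom_\E(N_T(V),N_T(U))$ with $\chi_V(V)=U$. We take $\chi_U=\mathrm{id}$. Inserting these maps into the composites and using \eqref{E:S3} again, we see that $\Aut_\E(U)$ is generated by $A(U)$ and by restrictions of automorphisms $\psi\in\Aut_\E(N_T(U))$ normalizing $U$.

Fix such a $\psi$ and set $W:=\ov{N_T(U)}$. By (S3) for $W$, we have $\ov\psi\in A(W)$. Note that $N_S(U)\leq N_S(W)$. To prove $\psi|_U\in A(U)$, we may therefore apply (F1) and assume that $W$ as well as $U$ is fully normalized. Then $\ov\psi=c_n|_W$ with $n\in\N_{\wh W}$, and $C_S(U)$ normalizes $\wh W$. So Lemma~\ref{L:E}(a) gives $\psi|_U\in A(U)$. Hence $\Aut_\E(U)=A(U)$, which proves (S1) and (S3).

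Finally, let $\phi\colon V\to V'$ be an $\E$-isomorphism in $\C$, and set $a:=\chi_{V'}\phi\chi_V^{-1}\in A(U)$. Then $\chi_V(N_\phi)\leq N_a$. The extension $\tilde a$ given by \eqref{E:S1} maps $\chi_V(N_\phi)$ into $\chi_{V'}(N_T(V'))$, because the latter group contains $C_T(U)=Z(U)$. So $\chi_{V'}^{-1}\tilde a\chi_V$ extends $\phi$ to $N_\phi$. This proves (S2).
\end{proof}

\section{The proof of Theorem~\ref{T:Dict}}

\subsection{The normal family of a weakly normal subsystem}

Let $\E$ be a weakly normal subsystem over $T$. For $P\in\Delta_T$ and $U:=P\cap T$, set
\[X_P:=\{g\in G_P\colon[PY_P,g]\leq U\text{ and }c_g|_U\in\Aut_\E(U)\}\unlhd G_P.\]
Call $g\in G_P$ a \emph{$T$-element} if $fgf^{-1}\in N_T(Q)$ for some $f\colon P\to Q$. By (L3) and strong closure, the $T$-elements in $N_S(P)$ are the elements of $N_T(P)$. Let $M_P$ be generated by the $T$-elements of $G_P$ and the $p'$-elements of $X_P$.

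This definition is adapted from Henke's description of the product of a normal subsystem with a $p$-group \cite{Hen13}. The condition on $Y_P$ allows us to do without the extension condition.

\begin{lemma}\label{L:Sylow}
The groups $M_P$ satisfy \textup{(N1)}, and $X_P=M_P(X_P\cap Y_P)$.
\end{lemma}

\begin{proof}
The definitions are invariant under isomorphisms. So by (F1) we may assume that both $P$ and $U$ are fully normalized. Set $\Sigma:=N_S(P)$, $X:=X_P$ and $Z:=X\cap Y_P$. As $Y_P\leq\Sigma$, we have $[Y_P,N_T(P)]\leq T\cap Y_P\leq C_T(U)\leq U$. Thus $N_T(P)\leq X$. The $T$-elements are the $G_P$-conjugates of elements of $N_T(P)$, so $M_P\leq X$.

Applying (F1) to a fully $\E$-normalized $\E$-conjugate of $U$ shows that $\Aut_T(U)$ is a Sylow $p$-subgroup of $\Aut_\E(U)$. Hence every $x\in\Sigma\cap X$ can be written as $x=ty$ with $t\in N_T(U)$ and $y\in C_S(U)$. The group $[P,t]\leq T$ induces the same automorphisms on $U$ as $[P,x]\leq U$. So $[P,t]\leq UC_T(U)=U$. Thus $t\in N_T(P)$ and $y\in Z$. It follows that
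\[(\Sigma\cap X)/U=N_T(P)/U\times ZU/U,\]
and $ZU/U$ is central in $X/U$ by the definition of $X$.

Let $v\colon X\to ZU/U$ be the transfer of the projection of $\Sigma\cap X$ onto the second factor. It kills the $p'$-elements. It kills the $T$-elements too, since every conjugate of a power of a $T$-element which lies in $\Sigma$ lies in $N_T(P)$. On $Z$ it is given by $z\mapsto z^mU$, where $m=|X:\Sigma\cap X|$ is prime to $p$. So $M_P\cap\Sigma\leq\ker(v)\cap\Sigma=N_T(P)$. Finally, $X$ is generated by its $p'$-elements and $\Sigma\cap X$, so $X=M_PZ$.
\end{proof}

\begin{lemma}\label{L:Family}
The groups $M_P$ form a normal family for $T$ on $\Delta_T$.
\end{lemma}

\begin{proof}
Let $P\leq R$ be in $\Delta_T$, and let $g\in G_R$ be a $p'$-element normalizing $P$. Set $U:=P\cap T$ and $W:=R\cap T$. Note that $g\in M_R$ if and only if $g\in X_R$, and similarly for $P$. As $[R,Y_R]\leq Z(W)\leq U$, restriction embeds $Y_R$ into $Y_P$.

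\smallskip

Suppose $g\in X_P$. We show $g\in X_R$. By the last remark, $[Y_R,g]\leq U$. The other two conditions defining $X_R$ pass to unions of chains, by the continuity axiom for $\E$. So by Zorn's Lemma there is a maximal $g$-invariant subgroup $Q$ between $P$ and $R$ with $g\in X_Q$. Considering the pair $Q\unlhd N_R(Q)$, we see that it suffices to treat the case $P\unlhd R$.

In this case $[R,g]\leq R\cap M_P=W$. As $U$ is $\E$-centric and $c_g|_U$ normalizes $\Aut_W(U)$, the map $c_g|_U$ extends to some $\beta\in\Aut_\E(W)$. Now $\beta^{-1}c_g|_W$ centralizes $U$ and $W/U$, so it is a $p$-element. Therefore the $p'$-element $c_g|_W$ lies in the normal subgroup $\Aut_\E(W)$ of $\Aut_\F(W)$. Thus $g\in X_R$.

\smallskip

Conversely, suppose $g\in X_R$. By Lemma~\ref{L:pElements}(b), we may assume $R=P^\bullet$ or $P\unlhd R$. We only need to show $[Y_P,g]\leq U$. Let $Y^*$ be the group of those elements of $Y_P$ which extend to automorphisms of $R$. Then $[Y^*,g]\leq Y^*\cap M_R\leq Z(U)$ by Lemma~\ref{L:pElements}(a). If $R=P^\bullet$, then $Y^*=Y_P$ and we are done.

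Let $P\unlhd R$ and $\tilde Y:=Y_P/Z(U)$. As $W\leq M_P\leq X_P$, the group $W$ acts trivially on $\tilde Y$. Since $[R,g]\leq W$, the actions of $R$ and $g$ on $\tilde Y$ commute. The preimage of $C_{\tilde Y}(R)$ normalizes $R$ and so lies in $Y^*$. Hence $g$ centralizes $C_{\tilde Y}(R)$.

As $\tilde Y$ is artinian, $C_{\tilde Y}(R)=C_{\tilde Y}(R_1)$ for some finite $R_1\leq R$. Moreover, $\tilde Y$ is a union of finite subgroups invariant under $R_1$ and $g$. Thompson's $A\times B$-Lemma, applied to these subgroups, shows that $g$ centralizes $\tilde Y$.
\end{proof}

\subsection{The correspondence}

\begin{proof}[Proof of Theorem~\ref{T:Dict}]
By Proposition~\ref{P:Saturated}, $\Psi(\N)$ is a normal subsystem over $S\cap\N$. Let $\E$ be weakly normal over $T$. By Lemma~\ref{L:Family} and Proposition~\ref{P:Glue}, there is $\N(\E)\unlhd\L$ with $\N(\E)_P=M_P$ for all $P\in\Delta_T$. Since $M_P\leq X_P$, the normal subsystem $\E':=\Psi(\N(\E))$ over $T$ is contained in $\E$. This proves (b).

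\smallskip

Suppose that $\E$ is normal. For $P=\wh T$ we have $Y_P\leq C_S(T)\leq P$. So by the extension condition $X_P$ induces all of $\Aut_\E(T)$, and by Lemma~\ref{L:Sylow} so does $M_P$. Thus $\Aut_{\E'}(T)=\Aut_\E(T)$.

Let $U<T$ be fully normalized, centric and radical in $\E$. Then $\Aut_{\E'}(U)$ is normal in $\Aut_\E(U)$ and contains the Sylow $p$-subgroup $\Aut_T(U)$. By the Frattini argument, $\Aut_\E(U)$ is generated by $\Aut_{\E'}(U)$ and automorphisms which extend in $\E$ to $N_T(U)$. Now (F3) for $\E$ and downward induction on $|U|$ give $\E'=\E$. So $\Psi$ is surjective.

\smallskip

Suppose $\Psi(\N)=\E$. Then $\N_{\wh T}\leq X_{\wh T}$. As $\N_{\wh T}$ is generated by $T$ and $p'$-elements, it lies in $M_{\wh T}$. Both groups induce $\Aut_\E(T)$ on $T$ with kernel $Z(T)$, so they are equal. Lemma~\ref{L:Frattini}(c) gives $\N=\N(\E)$. Hence $\Psi$ is injective.

\smallskip

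For (a), let $\E=\Psi(\N)$ and $\E'=\Psi(\N')$ be subsystems over $T$ and $T'$. If $\N\subseteq\N'$, then $\E\subseteq\E'$ by Lemma~\ref{L:E}(b),(c), and $\E$ is weakly normal in $\E'$. Set $W:=\wh T\cap T'=TC_{T'}(T)$. For $n\in\N_{\wh T}$, the map $c_n|_W$ is in $\E'$. This gives the extension condition.

Conversely, let $\E\unlhd\E'$ and define $W$ in the same way. It has no $\F$-conjugate other than itself, so $\wh T\in\Delta_{T'}$. Let $n\in\N_{\wh T}$ be a $p'$-element. By assumption, $c_n|_T$ extends to $\beta\in\Aut_{\E'}(W)$ with $[W,\beta]\leq T$. Then $\beta^{-1}c_n|_W$ centralizes $T$ and $W/T$, so it is a $p$-element. Hence $c_n|_W\in\Aut_{\E'}(W)$.

The group $Y_{\wh T}$ formed with respect to $T'$ lies in $C_S(T)$, and $[\wh T,n]\leq T\leq W$. So $n$ lies in the group $X_{\wh T}$ formed for $\E'$, whence $n\in\N(\E')=\N'$. Thus $\N_{\wh T}\leq\N'$, and $\N\subseteq\N'$ by Lemma~\ref{L:Frattini}(c).
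\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:Lattice}]
Write $\E_i=\Psi(\N^i)$. By Theorems~\ref{T:Loc}(b) and~\ref{T:Dict}(a), the subsystems $\Psi(\N^1\cap\N^2)$ and $\Psi(\N^1\N^2)$ have the stated properties.
\end{proof}

\section{Irreducible components}

\subsection{Existence and uniqueness}

\begin{lemma}\label{L:Transitive}
Let $\E\unlhd\F$ be a subsystem over $T$. If $\mD$ is weakly normal in $\E$ and invariant under $\Aut_\F(T)$, then $\mD$ is weakly normal in $\F$.
\end{lemma}

\begin{proof}
This follows from Theorem~\ref{T:Dict} and Lemma~\ref{L:E}(c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}(a)]
Let $\N^\circ$ be the intersection of all partial normal subgroups containing $S_0$. Set $\F^\circ:=\Psi(\N^\circ)$, a subsystem over $T^\circ\geq S_0$, say. By Theorem~\ref{T:Dict}, $\F^\circ$ is normal in every normal subsystem of maximal rank, and it is the smallest weakly normal subsystem of maximal rank.

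Apply this description to the saturated fusion system $\F^\circ$. It shows that $(\F^\circ)^\circ$ is invariant under $\Aut_\F(T^\circ)$. So $(\F^\circ)^\circ$ is weakly normal in $\F$ by Lemma~\ref{L:Transitive}, and it equals $\F^\circ$. Thus $\F^\circ$ is irreducible. If $\E\unlhd\F$ is irreducible of maximal rank, then $\F^\circ\unlhd\E$ forces $\E=\F^\circ$.
\end{proof}

\begin{lemma}\label{L:IrredNormal}
An irreducible weakly normal subsystem of $\F$ is normal. In particular, $\E^\circ\unlhd\F$ for every $\E\unlhd\F$.
\end{lemma}

\begin{proof}
If $\E$ is irreducible and weakly normal, then the normal subsystem given by Theorem~\ref{T:Dict}(b) is weakly normal of maximal rank in $\E$. So it contains $\E^\circ=\E$. The second assertion now follows from Lemma~\ref{L:Transitive}.
\end{proof}

\subsection{Central factors}

Let $\foc(\F)$ be the subgroup generated by the elements $\phi(x)x^{-1}$ with $x\in S$ and $\phi\in\Hom_\F(\langle x\rangle,S)$. For $T\leq S$, write $\F|_T$ for the full subcategory of $\F$ on the subgroups of $T$. The next lemma is a variant of the results on subsystems of $p$-power index in \cite[Appendix~B]{Gon16}.

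\begin{lemma}\label{L:Focal}
If $\foc(\F)\leq T\leq S$, then $\F$ has a normal subsystem over $T$. If moreover $S=TC_S(T)$, then $\F|_T\unlhd\F$.
\end{lemma}

\begin{proof}
Note that $T$ is strongly closed and $S/T$ is abelian. Let $M_P$ be generated by the $T$-elements and all $p'$-elements of $G_P$. For $P$ fully normalized, the transfer $G_P\to S/T$ kills $M_P$ and maps $x\in N_S(P)$ to $x^mT$ with $m$ prime to $p$. So (N1) holds, and (N2) follows from Lemma~\ref{L:pElements}(b). Now apply Propositions~\ref{P:Glue} and~\ref{P:Saturated}. If $S=\wh T$, then $G_S=M_SS$ gives $A(T)=\Aut_\F(T)$, and Lemma~\ref{L:E}(c) yields the last assertion.
\end{proof}

The group $C$ in the next proof is an analogue of Aschbacher's $C_S(\E)$ \cite[Chapter~6]{Asc11}. The use of the focal subgroup follows \cite{Hen18}.

\begin{prop}\label{P:Complement}
Let $\F$ be irreducible, and let $\E\unlhd\F$ be a subsystem over $T$.
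\begin{itemize}
\item[(a)] $\E=\F|_T$. In particular, $Z(\E)=T\cap Z(\F)$.
\item[(b)] There is an irreducible normal subsystem $\mD$ of $\F$ with $\F=\E*\mD$.
\item[(c)] If $T\not\leq Z(\F)$, then $T_0\not\leq Z(\F)$, and $\mD$ has smaller rank than $\F$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\E=\Psi(\N)$, let $\rho$ be the projection of $\N$, and set $B:=C_S(T)$. Since $\Psi(\L)=\F$ is irreducible, $\L$ is the only partial normal subgroup containing $S_0$.

\smallskip

\textbf{(a)} The group $\Gamma:=\Aut_\F(T)/\Aut_\E(T)$ is finite. For $f\in\L$ with $\rho(f)=[g]$, let $\theta(f)$ be the class of $c_g|_T$ in $\Gamma$. By Lemma~\ref{L:E}(b) this is well defined. It is multiplicative and unchanged by restriction. So $\ker(\theta)$ is a partial normal subgroup; it plays the role of the product $\N C_\L(T)$ of \cite{Hen21}.

The divisible group $S_0$ lies in $\ker(\theta)$, so $\theta$ is trivial. Every element of $\Aut_\F(T)$ extends to $\wh T$, so $\Aut_\F(T)=\Aut_\E(T)$. Now (a) follows from Lemma~\ref{L:E}(c). As $\Inn(T)$ is a Sylow $p$-subgroup of $\Aut_\E(T)$, we obtain also $S=TB$.

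\smallskip

\textbf{(b)} We have $\wh T=S$, so $\N_S$ induces $\Aut_\F(T)$. Hence $G_R=\N_RC_{G_R}(T)$ for all objects $R\geq T$. By Lemma~\ref{L:Frattini}(a), $\F$ is generated by the maps induced by the following elements:
\begin{itemize}
\item[(i)] $n\in\N_P$ with $P\in\Delta_T$;
\item[(ii)] $x\in B\leq G_S$;
\item[(iii)] $p'$-elements $k\in C_{G_R}(T)$ with $T\leq R\in\Delta$.
\end{itemize}
We show first:
\begin{equation}\label{E:Centric}
\text{if $U\in\H_T$, $T\leq R\in\Delta$ and $Q:=R\cap B$, then $UQ\in\Delta$.}
\end{equation}
We have $R=TQ$. If $tx$ centralizes $UQ$, where $t\in T$ and $x\in B$, then $t\in Z(U)$ and $x\in C_B(R)\leq Q$. So it suffices to see that the generators map subgroups of this form to subgroups of this form. This is clear for (ii) and (iii). For $n$ as in (i) and $x\in Q$, the element $c_n(x)x^{-1}\in T$ centralizes $c_n(U)$ and so lies in $c_n(U)$. Hence $c_n(UQ)=c_n(U)Q$, and \eqref{E:Centric} holds.

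In particular, $\wh U=UB$ is an object for every $U\in\H_T$. Set
\[C:=\{x\in B\colon x\text{ centralizes }\N_{\wh U}\text{ for all }U\in\H_T\}.\]
For $n\in\N_{\wh U}$, the map $x\mapsto[x,n]$ is a homomorphism $B\to Z(U)$ by Lemma~\ref{L:Basic}(b). So $[B,B]\leq C$. By Lemma~\ref{L:Basic}(c), each generator (i) extends to $PB$, and this extension restricts to an element of $\N_{\wh{P\cap T}}$. Hence it centralizes $C$. From now on we replace the generators (i) by these extensions. Next we show:
\begin{equation}\label{E:Comm}
\text{if $k\in G_R$ is as in (iii) and $Q:=R\cap B$, then $[Q,k]\leq C$.}
\end{equation}
Let $U\in\H_T$ and $n\in\N_{\wh U}$. Both $n$ and $k$ normalize $UQ$, so by \eqref{E:Centric} we can compute in $G_{UQ}$. There $[k,n]\in C_{\N_{UQ}}(U)=Z(U)$. This commutator is centralized by the $p'$-element $k$, so it is trivial. For $x\in Q$ it follows that $[kxk^{-1},n]=k[x,n]k^{-1}=[x,n]$. So $[k,x]$ centralizes $n$, which proves \eqref{E:Comm}.

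Inspecting the generators, we now see that $C$ is strongly closed and that $\foc(\F)\leq TC$.

By (F4) and Maschke's theorem, there is an $\Aut_\F(S_0)$-invariant subtorus $Z$ with $S_0=T_0Z$ and $Z\cap T$ finite. An $\F$-morphism defined on $Z$ maps $Z$ into $S_0$, so it normalizes $Z$ by (F4). If such a morphism $\phi$ is induced by an element of $\N$, then $z\mapsto\phi(z)z^{-1}$ is a homomorphism from the divisible group $Z$ to the finite group $Z\cap T$. So it is trivial. Applying this first to the elements of $T$ and then to those of the groups $\N_{\wh U}$ gives $Z\leq C$. Thus $TC$ contains $S_0$ and $\foc(\F)$. By Lemma~\ref{L:Focal} and irreducibility,
\[S=TC\quad\text{and}\quad B=Z(T)C.\]

The generators (i) are defined and trivial on $C$, while the generators (ii) and (iii) are defined and trivial on $T$. Hence every morphism of $\E$ extends by the identity on $C$, and every morphism of $\F|_C$ extends by the identity on $T$. In particular, $\F|_C=C_\F(T)|_C$. As $B=Z(T)C$ and $C$ is strongly closed, $\foc(C_\F(T))\leq C$. So $\F|_C$ is saturated by (F5) and Lemma~\ref{L:Focal}. Since $C_S(C)=TZ(C)$, it satisfies the extension condition. Thus $\F|_C\unlhd\F$.

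Let $\mD:=(\F|_C)^\circ$, a subsystem over $D$, say. It is normal in $\F$ by Lemma~\ref{L:IrredNormal}, and $\mD=\F|_D$ by (a). As $Z\leq D$, the product $\E\mD$ of Corollary~\ref{C:Lattice} has maximal rank. Hence $S=TD$. So the source $P$ of a generator (i) equals $(P\cap T)D$, and the source $R$ of a generator (ii) or (iii) equals $T(R\cap D)$. This shows $\F=\E*\mD$.

\smallskip

\textbf{(c)} Suppose $S_0\leq C$. Then $C=S$ by irreducibility, so all generators are trivial on $T$, and $T\leq Z(\F)$. This applies if $\mD$ has maximal rank. It applies also if $T_0\leq Z(\F)$, because $Z(\F)\leq C$ and $S_0=T_0Z$.
\end{proof}

\begin{lemma}\label{L:FiniteCentre}
Suppose that $S_0\not\leq Z(\F)$, and that every proper normal subsystem of $\F$ is a subsystem over a subgroup of $Z(\F)$. Then $Z(\F)$ is finite.
\end{lemma}

\begin{proof}
Set $\W:=\Aut_\F(S_0)$. If $\W=1$, then $S_0\leq Z(S)$ lies in every centric subgroup, and (F3) gives $S_0\leq Z(\F)$. So $\W\neq1$, and the subtorus $S_1:=[S_0,\W]$ is not centralized by $\W$.

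Let $e:=|S:S_0|$, and let $v\colon S\to S_0/S_1$ be the transfer of the natural map on $S_0$. The homomorphism $w:=v^e$ is surjective and satisfies $w(x)=v(x^e)=x^{e^2}S_1$. By (F4), applied to $x^e\in S_0$, it is constant on $\F$-classes. So by Lemma~\ref{L:Focal} there is a normal subsystem over $\ker(w)\geq S_1$. By hypothesis $\ker(w)=S$, that is, $S_1=S_0$. Therefore $C_{S_0}(\W)$ is finite, and so is $Z(\F)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}(b)]
We may assume that $\F$ is irreducible, and we use induction on the rank. If $S=Z(\F)$, then $\F=\F_S(S)$ and $\foc(\F)=1$. So $S=S_0$ by Lemma~\ref{L:Focal}, and the assertion holds with $k=0$.

Otherwise, choose a normal subsystem $\E$ over $T\not\leq Z(\F)$ with $|T|$ minimal. By Proposition~\ref{P:Complement}(c), $T_0\not\leq Z(\F)$. As $\E^\circ\unlhd\F$, minimality shows that $\E^\circ$ is a subsystem over $T$. So $\E=\E^\circ$ by Proposition~\ref{P:Complement}(a).

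Let $\E'$ be a proper normal subsystem of $\E$ over $T'$. Then $T'<T$, as $\E$ is irreducible. Since $\Aut_\F(T)=\Aut_\E(T)$, Lemma~\ref{L:Transitive} and Theorem~\ref{T:Dict}(b) show that $\F$ has a normal subsystem over $T'$. By minimality, $T'\leq T\cap Z(\F)=Z(\E)$. So $Z(\E)$ is finite by Lemma~\ref{L:FiniteCentre}, and $\E_1:=\E$ has the required properties.

By Proposition~\ref{P:Complement}, $\F=\E_1*\mD$, where $\mD=\F|_D$ is irreducible, normal and of smaller rank. By induction, $\mD=\F_Z(Z)*\E_2*\cdots*\E_k$. The subsystems $\E_2,\dots,\E_k$ are normal in $\F$ by Lemmas~\ref{L:Transitive} and~\ref{L:IrredNormal}. Extending the generators of $\mD$ by the identity on $T$ gives $\F=\F_Z(Z)*\E_1*\cdots*\E_k$.
\end{proof}

\begin{thebibliography}{BCGLO05}

\bibitem[Asc08]{Asc08}
M.~Aschbacher, \emph{Normal subsystems of fusion systems}, Proc. Lond. Math. Soc. (3) \textbf{97} (2008), 239--271.

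\bibitem[Asc11]{Asc11}
M.~Aschbacher, \emph{The generalized Fitting subsystem of a fusion system}, Mem. Amer. Math. Soc. \textbf{209} (2011), no.~986.

\bibitem[BCGLO05]{BCGLO}
C.~Broto, N.~Castellana, J.~Grodal, R.~Levi, and B.~Oliver, \emph{Subgroup families controlling $p$-local finite groups}, Proc. London Math. Soc. (3) \textbf{91} (2005), 325--354.

\bibitem[BLO07]{BLO07}
C.~Broto, R.~Levi, and B.~Oliver, \emph{Discrete models for the $p$-local homotopy theory of compact Lie groups and $p$-compact groups}, Geom. Topol. \textbf{11} (2007), 315--427.

\bibitem[BLO14]{BLO14}
C.~Broto, R.~Levi, and B.~Oliver, \emph{An algebraic model for finite loop spaces}, Algebr. Geom. Topol. \textbf{14} (2014), 2915--2981.

\bibitem[Che13]{Che13}
A.~Chermak, \emph{Fusion systems and localities}, Acta Math. \textbf{211} (2013), 47--139.

\bibitem[Che22]{Che22}
A.~Chermak, \emph{Finite localities I}, Forum Math. Sigma \textbf{10} (2022); arXiv:1505.07786.

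\bibitem[CG17]{CG}
A.~Chermak and A.~Gonz\'alez, \emph{Discrete localities I}, arXiv:1702.02595.

\bibitem[CH22]{CH}
A.~Chermak and E.~Henke, \emph{Fusion systems and localities -- a dictionary}, Adv. Math. \textbf{410} (2022); arXiv:1706.05343.

\bibitem[Cra11]{Cra}
D.~A.~Craven, \emph{Normal subsystems of fusion systems}, J. Lond. Math. Soc. (2) \textbf{84} (2011), 137--158.

\bibitem[DW95]{DW}
W.~G.~Dwyer and C.~W.~Wilkerson, \emph{Product splittings for $p$-compact groups}, Fund. Math. \textbf{147} (1995), 279--300.

\bibitem[Gon13]{Gon13}
A.~Gonz\'alez, \emph{Irreducible $p$-local compact groups I. The structure of $p$-local compact groups of rank $1$}, arXiv:1312.5030.

\bibitem[Gon16]{Gon16}
A.~Gonz\'alez, \emph{Finite approximations of $p$-local compact groups}, Geom. Topol. \textbf{20} (2016); arXiv:1503.08856.

\bibitem[GLR15]{GLR}
A.~Gonz\'alez, T.~Lozano, and A.~Ruiz, \emph{Some new examples of simple $p$-local compact groups}, arXiv:1512.00284.

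\bibitem[Hen13]{Hen13}
E.~Henke, \emph{Products in fusion systems}, J. Algebra \textbf{376} (2013), 300--319.

\bibitem[Hen15]{Hen15}
E.~Henke, \emph{Products of partial normal subgroups}, Pacific J. Math. \textbf{279} (2015), 255--268.

\bibitem[Hen18]{Hen18}
E.~Henke, \emph{Centralizers of normal subsystems revisited}, J. Algebra \textbf{511} (2018); arXiv:1801.05256.

\bibitem[Hen21]{Hen21}
E.~Henke, \emph{Some products in fusion systems and localities}, arXiv:2107.00301.

\bibitem[LL15]{LL}
R.~Levi and A.~Libman, \emph{Existence and uniqueness of classifying spaces for fusion systems over discrete $p$-toral groups}, J. Lond. Math. Soc. (2) \textbf{91} (2015), 47--70.

\bibitem[Mol15]{Mol}
R.~Molinier, \emph{Control of fixed points over discrete $p$-toral groups, and existence and uniqueness of linking systems}, arXiv:1511.04291.

\end{thebibliography}

\end{document}
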